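\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\mathbf i}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Liftability of quantum foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Greenstein proved that the quantum foldings of the pair $(\lie{so}_{2n+2},\lie{sp}_{2n})$ are tame liftable. We prove this for every admissible diagram involution, and we show that every quantum folding $\iota_\ii$, for an automorphism of any order, is tame enhanced liftable. This is part (i) of their conjecture, as stated and without its restriction on type $G_2$. We also determine the skew field generated by a folding, and show that for an involution the image generates a noetherian algebra. Our uberalgebras are not flat deformations of polynomial rings. A natural stronger form of tameness turns out to be false in general, for instance for $\lie{sl}_{32}\times\lie{sl}_{32}$.
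\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\lie g$ be a simply laced semisimple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. Let $\sigma$ be an admissible diagram automorphism, so that no orbit $\OO_r$, $r\in I/\sigma$, contains two adjacent vertices. We work over $\kk=\CC(q)$, keep the conventions of \cite{BG}, and put
$$A=U_q^+(\lie g^{\sigma\vee}),\quad B=U_q^+(\lie g),\quad \hat E_r=\prod_{i\in\OO_r}E_i,\quad \hat T_r=\prod_{i\in\OO_r}T_i ,$$
where the $T_i$ are Lusztig's automorphisms.

A reduced word $\ii=(r_1,\dots,r_m)$ for the longest element of the Weyl group of $\lie g^{\sigma\vee}$ determines elements $X_p\in A$ and $\hat X_p\in B$. They are normalized multiples of $T_{r_1}\cdots T_{r_{p-1}}(E_{r_p})$ and $\hat T_{r_1}\cdots\hat T_{r_{p-1}}(\hat E_{r_p})$, and each pair $(E_r,\hat E_r)$ occurs among the $(X_p,\hat X_p)$. The {\it quantum folding} of Berenstein and Greenstein is the injective linear map
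$$\iota=\iota_\ii:A\to B,\qquad X_1^{a_1}\cdots X_m^{a_m}\mapsto \hat X_1^{a_1}\cdots\hat X_m^{a_m}.$$
It is usually not a homomorphism, so one looks for an algebra which maps to both $A$ and $B$. Write $\lr A_\iota$ and $\Frac(\iota(A))$ for the algebra and the skew field generated by $\iota(A)$. We recall Definitions 1.3, 1.4 and 1.6 of \cite{BG}.

\begin{definition}\label{def:tame}
An algebra $R$ with a finite totally ordered generating set $X$ is {\it sub-PBW} if the ordered monomials in $X$ span it, and {\it PBW} if they form a basis. Let $F_dR$ be the span of all products of at most $d$ elements of $X$, and let $d_0$ be minimal such that $X''X'\in F_{d_0}R$ for all $X'<X''$ in $X$. A sub-PBW algebra is {\it tame} if the ordered monomials lying in $F_{d_0}R$ are linearly independent.
\end{definition}

\begin{definition}\label{def:lift}
A {\it lifting} of $\iota$ consists of the following data:
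\begin{enumerate}[(a)]
\item a finite set $Z_0\subset\Frac(\iota(A))\cap B$, and an order on $X=\{\hat X_1,\dots,\hat X_m\}\sqcup Z_0$ with $\hat X_1<\dots<\hat X_m$;
\item a PBW algebra $U$ on $X$ (the {\it uberalgebra}) and a homomorphism $\hat\iota:U\to B$ which is the identity on $X$;
\item a homomorphism $\mu:U\to A$ with $\mu(\hat X_p)=X_p$ and $\mu(Z_0)=0$.
\end{enumerate}
The folding is {\it enhanced liftable} if it has a lifting, and {\it liftable} if it has one with $Z_0\subset\lr A_\iota$. One adds the word {\it tame} if $(\hat\iota(U),X)$ is tame.
\end{definition}

The first main result of \cite{BG}, Theorem 1.8, gives a tame liftable folding for $(\lie{so}_{2n+2},\lie{sp}_{2n})$. That paper also constructs liftings for $\lie{sl}_4\times\lie{sl}_4$, $\lie{sl}_3^{\times k}$ and $(\lie{so}_8,G_2)$, partly by computer. Conjecture 1.25(i) of \cite{BG} predicts that every $\iota_\ii$ is tame enhanced liftable when $\lie g^{\sigma\vee}$ has no ideal of type $G_2$, and that ``enhanced'' can be dropped for involutions. Shoji and Zhou \cite{SZ} later compared $A$ with a subquotient of $B$ modulo a prime, but we know of no further cases of the conjecture. Our main result proves it.

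\begin{theorem}\label{th:main}
For all $\lie g$, $\sigma$ and $\ii$, the folding $\iota_\ii$ is tame enhanced liftable. If $\sigma$ is an involution, then $\iota_\ii$ is tame liftable.
\end{theorem}

We prove Theorem \ref{th:main} in Section \ref{sect:cover} by combining three results. The first identifies the algebra from which $Z_0$ may be chosen. Let $\Gamma$ be the group of all diagram automorphisms preserving every $\OO_r$. Let
$$S=\Big\{(c_i)\in(\CC^\times)^I:\ \prod_{i\in\OO_r}c_i=1\text{ for all }r\Big\}$$
act on $B$ by $E_i\mapsto c_iE_i$, and put $H=S\rtimes\Gamma$.

\begin{theorem}\label{th:field}
For every $\ii$, the skew field $\Frac(\iota_\ii(A))$ is generated by the $\hat E_r$, and $\Frac(\iota_\ii(A))\cap B=B^H$.
\end{theorem}

\begin{theorem}\label{th:inv}
If $\sigma$ is an involution, then:
\begin{enumerate}[\rm(i)]
\item $\lr A_\iota$ is noetherian and is sub-PBW on finitely many homogeneous elements of positive degree;
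\item $B^H$ is a finitely generated left and right $\lr A_\iota$-module;
\item $\lr A_\iota$ contains a homogeneous central element of $B$ of positive degree.
\end{enumerate}
\end{theorem}

These theorems are proved in Sections \ref{sect:field} and \ref{sect:inv}. It is left open in \cite{BG} which sub-PBW algebras have an uberalgebra. The third result says that all of them do, once the generating set is enlarged.

\begin{theorem}\label{th:cover}
Let $R$ be an algebra spanned by the ordered monomials in $x_1,\dots,x_a$. Then there are a PBW algebra $U'$ on $5a$ generators and a surjective homomorphism $U'\to R$ sending each generator to some $x_i$. If $R$ is graded and the $x_i$ are homogeneous, then $U'$ is graded compatibly, with homogeneous generators.
\end{theorem}

\begin{remark}\label{rem:limits}
Theorem \ref{th:main} uses the full freedom of the definitions of \cite{BG}. A PBW algebra need not be a domain or be presented by its commutation relations, $Z_0$ may be redundant and inhomogeneous, and Definition \ref{def:tame} always gives $d_0\le 2$. Our uberalgebras have zero divisors. Thus we do {\it not} prove parts (ii) and (iii) of the conjecture, which ask that $U$ be a flat deformation of a symmetric algebra and describe $\Frac U$. Theorem \ref{th:field} is the analogue of part (iii) for $\hat\iota(U)$. We neither use nor claim the uniqueness asserted in \cite[Lemma 1.5]{BG}.
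\end{remark}

The purpose of tameness in \cite{BG} is to read off the relations of $U$ from $B$. The following stronger condition expresses this purpose. Let $Q$ be the root lattice of $\lie g$, and measure height on $Q^\sigma$ so that each $\hat E_r$ has height one.

\begin{definition}
For a lifting, let $U_{\le d}$ be the span of the {\it ordered} monomials of length at most $d$, and let $d(U)$ be the least $d$ such that $X''X'\in U_{\le d}$ for all $X'<X''$ in $X$. The lifting is {\it strict} if $U$ is $Q^\sigma$-graded with homogeneous generators of positive height, and $\hat\iota$ is graded and injective on $U_{\le d(U)}$.
\end{definition}

With ``strict'' in place of ``tame'' the conjecture is false.

\begin{theorem}\label{th:strict}
\noindent
\begin{enumerate}[\rm(i)]
\item Fix $k\ge2$ and let $\sigma$ permute the factors of $\lie{sl}_n^{\times k}$ cyclically. The proportion of words $\ii$ for which $\iota_\ii$ has a strict lifting tends to $0$ as $n\to\infty$.
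\item Let $n\ge32$. For each of the pairs $(\lie{sl}_n^{\times2},\lie{sl}_n)$, $(\lie{so}_{2n}^{\times 2},\lie{so}_{2n})$ and $(\lie{sl}_{2n},\lie{so}_{2n+1})$, some $\iota_\ii$ has no strict lifting.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{th:strict} in Section \ref{sect:strict}.

\section{Specializations and invariants}\label{sect:prelim}

We write $f\doteq g$ if $f$ is a nonzero scalar multiple of $g$, and put $(\Ad s)(f)=sfs^{-1}$. If a subalgebra contains $s^{\pm1}$ and a sum of eigenvectors of $\Ad s$ with distinct eigenvalues, then it contains each summand. We use this repeatedly.

\subsection{Specialization of subalgebras}\label{subs:spec}
Let $\kk_0\subset\kk$ be the local ring at $q=1$. Let $P$ be a graded PBW algebra with homogeneous generators of positive degree. Suppose that the $\kk_0$-span $P_{\kk_0}$ of the ordered monomials is a subalgebra, and that $\bar P=P_{\kk_0}/(q-1)P_{\kk_0}$ is commutative. Then $\bar P$ is a polynomial ring, with the Poisson bracket induced by $(fg-gf)/(q-1)$.

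For a graded subspace $V\subset P$, let $\bar V\subset\bar P$ be the image of $V\cap P_{\kk_0}$. Since $\kk_0$ is a discrete valuation ring, $V$ and $\bar V$ have the same graded dimension. In particular, $V\subset V'$ and $\bar V=\bar V'$ imply $V=V'$.

\begin{lemma}\label{lem:spec}
If $R\subset P$ is a graded subalgebra, then $\bar R$ is a Poisson subalgebra. If $\bar R$ is finitely generated, then $R$ is noetherian and sub-PBW on finitely many homogeneous elements of positive degree.
\end{lemma}
\begin{proof}
The first claim is clear. Lift homogeneous generators of $\bar R$ to $R$. Their ordered monomials span a subspace $V$ with $\bar V=\bar R$, so $V=R$. Likewise, a graded one-sided ideal $J$ is generated by lifts of generators of $\bar J$. This suffices for a positively graded algebra to be noetherian.
\end{proof}

\subsection{The algebra $B^H$}
Replacing each letter of $\ii$ by its orbit gives a reduced word $\hat\ii$ for the longest element $\hat w_\circ$ of the Weyl group of $\lie g$. Let $E_\beta$ be Lusztig's root vectors for $\hat\ii$, and put $X_\beta=(q-q^{-1})^{1-\operatorname{ht}\beta}E_\beta$. Each $\sigma$-orbit of positive roots consists of pairwise orthogonal roots whose root vectors are consecutive and commute. The $\hat X_p$ are the products of the $X_\beta$ over these orbits. The group $\Gamma$ permutes the $X_\beta$ within each orbit, so $\hat X_p\in B^H$.

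Up to units of $\kk_0$, the ordered monomials in the $X_\beta$ form the dual PBW basis. They span the dual integral form, so \S\ref{subs:spec} applies to $B$; see \cite[\S4]{Kim} and \cite[\S7]{GLS}. Write $\bar B=\CC[x_\beta]$. Lusztig's own integral form specializes to the enveloping algebra, with the $E_\beta$ becoming root vectors. Comparing the two normalizations gives
\begin{equation}\label{eq:linear}
\{x_\beta,x_{\beta'}\}=c\,x_{\beta+\beta'}+(\text{monomials of length}\ge2),\qquad c\ne0,
\end{equation}
whenever $\beta$, $\beta'$ and $\beta+\beta'$ are positive roots.

The specialization of $B^H$ is $\bar B^H$, which is finitely generated because $H$ is reductive. Lemma \ref{lem:spec} now gives the following.

\begin{corollary}\label{cor:BH}
$B^H$ is noetherian and sub-PBW on finitely many homogeneous elements of positive degree.
\end{corollary}

\section{The skew field of a folding and proof of Theorem \ref{th:field}}\label{sect:field}

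We adapt Berenstein's proof of Feigin's conjecture \cite{Be}, in which extremal vectors produce monomials. The additional difficulty is that only the products $\hat E_r$ may be used.

\subsection{Feigin homomorphisms}\label{subs:feigin}
Let $P$ be generated by $t_{p,i}$, for $1\le p\le m$ and $i\in\OO_{r_p}$, with the relations
$$t_{l,j}t_{p,i}=q^{a_{ij}}t_{p,i}t_{l,j}\quad(p<l),\qquad t_{p,i}t_{p,j}=t_{p,j}t_{p,i}.$$
Put $\hat t_p=\prod_it_{p,i}$. We need the following facts \cite[Corollary 0.2, (0.7), Lemma 0.4]{Be}. There are homomorphisms
$$\Phi_p:B\to P,\qquad E_i\mapsto\sum_{l\ge p,\ i\in\OO_{r_l}}t_{l,i},$$
and $\Phi=\Phi_1$ is injective. The coefficient of an ordered monomial $\prod_{l\ge p}t_{l,i}^{a_{l,i}}$ in $\Phi_p(x)$ is a nonzero multiple of $(x,\prod_{l\ge p}E_i^{a_{l,i}})$, where $(\,,)$ is Lusztig's nondegenerate form. The group $H$ acts on $P$ through the second index, and $\Phi$ is equivariant.

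Let $V$ be the simple $U_q(\lie g)$-module with lowest weight vector $v$ of weight $-\rho$, where $\rho$ is the sum of the fundamental weights. For $\xi\in V^*$ define $D(\xi)\in B$ by $(D(\xi),x)=\xi(xv)$. If $\xi$ is supported on the weight $\nu$, then \cite[1.2.13, 3.1.6]{Lus} give
\begin{equation}\label{eq:F}
D(\xi\circ F_i)\doteq E_iD(\xi)-q^{(\alpha_i,\nu-\rho)}D(\xi)E_i .
\end{equation}
Let $D_w=D(\xi_w)$, where $\xi_w\ne0$ is supported on $-w\rho$. Then $D_1\doteq1$. By \eqref{eq:F}, the element $D_{\hat w_\circ}$, of degree $2\rho$, is central. Put $\hat s_r=\prod_{i\in\OO_r}s_i$.

\begin{lemma}\label{lem:minor}
If $w$ is $\sigma$-fixed and $\hat s_rw>w$, then for large $N$ the element $D_{\hat s_rw}\hat E_r^N$ lies in the algebra generated by $D_w$ and $\hat E_r$.
\end{lemma}
\begin{proof}
The integers $n=(w\rho,\alpha_i)>0$ and $e=-n-1$ do not depend on $i\in\OO_r$. Put $\phi_i=\Ad E_i$. Since $\xi_wF_i^n\doteq\xi_{s_iw}$ and $\xi_wF_i^{n+1}=0$, formula \eqref{eq:F} gives
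$$D_{s_iw}\doteq\Big(\prod_{j=0}^{n-1}(\phi_i-q^{e+2j})D_w\Big)E_i^n,\qquad \prod_{j=0}^{n}(\phi_i-q^{e+2j})D_w=0 .$$
The $\phi_i$, $i\in\OO_r$, commute, so $D_w$ is a sum of joint eigenvectors. Apply the first formula for each $i\in\OO_r$ in turn. It shows that, up to a scalar, $D_{\hat s_rw}\hat E_r^{-n}$ is the component of $D_w$ on which every $\phi_i$ acts by $q^{e+2n}$. This is the only component on which $\Ad\hat E_r$ acts by $q^{|\OO_r|(e+2n)}$. Hence it is obtained from $D_w$ by applying a polynomial in $\Ad\hat E_r$.
\end{proof}

Let $L\subset\Frac P$ be the skew field generated over $\kk$ by the $\Phi(\hat E_r)$. Write $\Phi(\hat E_r)=\sum_{\mathbf a}e_{r,\mathbf a}$, where $\mathbf a=(a_p)_{r_p=r}$ and $e_{r,\mathbf a}$ has degree $a_p$ in the variables $t_{p,i}$, $i\in\OO_r$.

\begin{lemma}\label{lem:chow}
$L$ contains all $\hat t_p$ and all $e_{r,\mathbf a}$.
\end{lemma}
\begin{proof}
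Put $w_p=\hat s_{r_p}\cdots\hat s_{r_m}$ and $n_p=(w_{p+1}\rho,\alpha_i)>0$ for $i\in\OO_{r_p}$. We claim that
\begin{equation}\label{eq:monomial}
\Phi_p(D_{w_p})\doteq\hat t_p^{\,n_p}\cdots\hat t_m^{\,n_m},\qquad
\Phi_p(D_{w_{p+1}})\doteq\hat t_{p+1}^{\,n_{p+1}}\cdots\hat t_m^{\,n_m}.
\end{equation}
Let $(j_1,\dots,j_N)$ be a reduced word for $s_{j_1}u$, and suppose that $E_{j_1}^{a_1}\cdots E_{j_N}^{a_N}v$ is nonzero of weight $-s_{j_1}u\rho$. Deleting the first factor leaves a vector of weight $-u\rho+b\alpha_{j_1}$, where $b=(u\rho,\alpha_{j_1})-a_1$. This is a weight of $V$, so $b\ge0$. The vector lies in the Demazure module generated by the extremal vector of weight $-u\rho$ under the $F_i$, so $b\le0$. By induction all exponents are determined, which gives the first formula. The second follows because $-w_{p+1}\rho-\alpha_i$ is not a weight of $V$ for $i\in\OO_{r_p}$.

Suppose that $\Phi_p(\hat E_r)\in L$ for all $r$, as is the case for $p=1$. Since $\Phi_p(\hat E_{r_l})\ne0$ for $l\ge p$, Lemma \ref{lem:minor} puts both elements \eqref{eq:monomial} in $L$. Hence $\hat t_p^{\,n_p}\in L$. Conjugation by this element fixes $t_{p,i}$ and multiplies $\Phi_{p+1}(E_i)$ by $q^{-2n_p}$, for $i\in\OO_{r_p}$. Taking the extreme eigencomponents of
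$$\Phi_p(\hat E_{r_p})=\prod_{i\in\OO_{r_p}}\big(t_{p,i}+\Phi_{p+1}(E_i)\big)$$
gives $\hat t_p\in L$ and $\Phi_{p+1}(\hat E_{r_p})\in L$. For $r\neq r_p$ we have $\Phi_{p+1}(\hat E_r)=\Phi_p(\hat E_r)$. By induction, all $\hat t_p$ lie in $L$.

Finally, if $r_p=r$, then $\Ad\hat t_p$ multiplies $e_{r,\mathbf a}$ by $q^{2(\sum_{l<p}a_l-\sum_{l>p}a_l)}$. Since $\sum a_l=|\OO_r|$, these eigenvalues determine $\mathbf a$.
\end{proof}

\subsection{Proof of Theorem \ref{th:field}}
The skew field generated by the $\hat E_r$ does not depend on $\ii$. It lies in every $\Frac(\iota_\ii(A))$, and $H$ fixes the latter pointwise. It therefore suffices to prove $P^H\subset L$ for one word $\ii$.

On each simple ideal of $\lie g^{\sigma\vee}$ take a bipartite word. Outside types $A_1$ and $A_2$ the Coxeter number is at least $4$, so any two adjacent letters $r,s$ occur in a subword $rsrs$ or $srsr$.

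The algebra $P_L=L\cap P$ is graded, because $L$ is stable under the grading automorphisms. Let $\Lambda$ be generated by the specializations $\bar e_{r,\mathbf a}$. By Lemma \ref{lem:chow},
$$\Lambda\subset\bar P_L\subset\bar P^H\subset\bar P^S .$$
Regard $\ell_i=(t_{p,i})_p$ as a linear form. Then $\operatorname{Spec}\bar P^S$ is the product, over $r$, of the varieties of decomposable tensors $\bigotimes_{i\in\OO_r}\ell_i$. The $\bar e_{r,\mathbf a}$ are the coefficients of the polynomial $\prod_{i\in\OO_r}\ell_i$. They vanish simultaneously only at the origin, so $\bar P^S$ is finite over $\Lambda$. By unique factorization, the fibres of $\operatorname{Spec}\bar P^S\to\operatorname{Spec}\Lambda$ are the orbits of $G=\prod_r\operatorname{Sym}(\OO_r)$. Thus $\Frac\Lambda=(\Frac\bar P^S)^G$, and $\Frac\bar P_L$ is the fixed field of its pointwise stabilizer $G'\subset G$.

A Poisson bracket extends uniquely to a finite field extension in characteristic zero. Since $\bar P_L$ is a Poisson subalgebra, $G'$ preserves the bracket on $\Frac\bar P^S$. Let $p<l<p'<l'$ carry the letters $r,s,r,s$. The functions $y_i=t_{p,i}/t_{p',i}$ and $y'_j=t_{l,j}/t_{l',j}$ lie in $\Frac\bar P^S$ and satisfy
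$$\{y'_j,y_i\}=2a_{ij}\,y_iy'_j .$$
So $G'$ preserves $a_{ij}$ for $i\in\OO_r$ and $j\in\OO_s$. On an ideal of type $A_2$ with word $rsr$, the edges match $\OO_r$ with $\OO_s$, and $\operatorname{Sym}(\OO_s)$ acts trivially on $\bar P^S$. There we may adjust the permutation of $\OO_s$ to preserve the matching. Type $A_1$ imposes no condition. Hence every element of $G'$ acts on $\bar P^S$ as an element of $\Gamma$, and $\Frac\bar P_L=\Frac\bar P^H$.

It follows that $\bar P^H/\bar P_L$ is a finitely generated torsion $\Lambda$-module. Therefore the dimensions of $(P_L)_{\le n}$ and $(P^H)_{\le n}$ are both asymptotic to the same $cn^d$, with $c>0$. Let $f\in P^H$ be nonzero and homogeneous. For large $n$, the spaces $f(P_L)_{\le n}$ and $(P_L)_{\le n}$ each have more than half the dimension of $(P^H)_{\le n+\deg f}$. So $fu=u'$ for some nonzero $u,u'\in L$, and $f\in L$. \qed

\section{Involutions and proof of Theorem \ref{th:inv}}\label{sect:inv}

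In this section $\sigma^2=1$ and $R=\lr A_\iota$. The proof of \cite[Theorem 1.20]{BG} shows that a braid move does not change the algebra generated by the $\hat X_p$. In particular, $R$ is independent of $\ii$.

\subsection{Finiteness}
Let $\lie p$ be a minimal prime over the ideal $\bar R_+\bar B$, where $+$ denotes the part of positive degree. This ideal is stable under the derivations $\{f,\cdot\}$, $f\in\bar R$. In characteristic zero the same is then true of $\lie p$.

\begin{lemma}\label{lem:null}
$\bar B_\gamma\subset\lie p$ for every nonzero $\gamma\in Q^\sigma$.
\end{lemma}
\begin{proof}
The set $M=\{\gamma\in Q:\bar B_\gamma\not\subset\lie p\}$ is a monoid. If $\beta$ is an irreducible element of $M$, then all monomials of degree $\beta$ and length at least two lie in $\lie p$. So $\beta$ is a root and $x_\beta\notin\lie p$. This root is not $\sigma$-fixed, since otherwise $x_\beta\in\bar R_+$. Therefore $(\beta,\sigma\beta)=0$ and $x_\beta x_{\sigma\beta}\in\bar R_+$, and hence $x_{\sigma\beta}\in\lie p$.

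Suppose that $\gamma\in M\cap Q^\sigma$ is nonzero and of least height, and write it as a sum of irreducible elements. As $(\sigma\gamma,\gamma)=(\gamma,\gamma)>0$, two different summands $\beta,\beta'$ satisfy $(\sigma\beta,\beta')>0$. We have $\beta'\ne\sigma\beta$ because $x_{\beta'}\notin\lie p$. So $\delta=\beta'-\sigma\beta$ is a root. Interchanging $\beta$ and $\beta'$ replaces $\delta$ by $-\sigma\delta$, so we may assume that $\delta$ is positive. By \eqref{eq:linear},
$$\{x_\beta x_{\sigma\beta},x_\delta\}\equiv x_\beta\{x_{\sigma\beta},x_\delta\}\equiv c\,x_\beta x_{\beta'}\not\equiv0\pmod{\lie p}.$$
Hence $x_\delta\notin\lie p$. Replacing the summands $\beta,\beta'$ by $\delta$ shows that $\gamma-\beta-\sigma\beta$ is a nonzero element of $M\cap Q^\sigma$. This contradicts the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inv}\,{\rm(i), (ii)}]
By Lemma \ref{lem:null}, a power of $\bar B^H_+$ lies in $\bar R_+\bar B$. Applying the Reynolds operator shows that it lies in $\bar R_+\bar B^H$. By the graded Nakayama lemma, $\bar B^H$ is a finite $\bar R$-module. By the Artin--Tate lemma, $\bar R$ is finitely generated. Lemma \ref{lem:spec} gives (i), and lifting homogeneous module generators gives (ii).
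\end{proof}

\subsection{Central elements}
We recall some facts on the quantum minors $\Delta_{w,i}$ attached to the pairs of weights $(\varpi_i,w\varpi_i)$. Let $(i_1,\dots,i_N)$ be a reduced word with root vectors $Y_1,\dots,Y_N$. Put $u_b=s_{i_1}\cdots s_{i_b}$ and $\Delta(b)=\Delta_{u_b,i_b}$.
\begin{enumerate}
\item[(M1)] $\Delta(b)$ commutes with $Y_b$ up to a power of $q$. If $i_b$ does not occur earlier, then $\Delta(b)\doteq Y_b$. If $a$ is its previous occurrence, then $\Delta(b)\doteq\Delta(a)Y_b+c_b$, with $c_b$ in the algebra generated by $Y_1,\dots,Y_{b-1}$ (\cite[Proposition 3.3]{GeY}, \cite[Chapters 9, 10]{GY}).
\item[(M2)] If $a$ is the only earlier occurrence, then $c_b\doteq T_{u_a}\big(\prod_j\Delta_{u,j}\big)$, where $u=s_{i_{a+1}}\cdots s_{i_{b-1}}$ and $j$ runs over the neighbours of $i_b$. This is a case of the quantum $T$-system \cite[Proposition 5.5]{GLS}.
\item[(M3)] Put $\Delta_i=\Delta_{\hat w_\circ,i}$ and $\varpi_{i^*}=-\hat w_\circ\varpi_i$. Then $\Delta_i\Delta_{i^*}$ is central. If $\hat w_\circ=-1$, the centre is the polynomial ring in the $\Delta_i$ and contains all normal elements \cite{Cal}.
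\item[(M4)] Every nonzero prime ideal of $B$ contains a nonzero normal element \cite{Y}.
\end{enumerate}
In (M1), commute $Y_b$ with $\Delta(b)$ using the Levendorskii--Soibelman relations, and compare the coefficients of $Y_b^2$ and $Y_b$. As in \cite{GY}, this gives
\begin{equation}\label{eq:cb}
c_b\doteq Y_b\Delta(a)-q^e\Delta(a)Y_b\qquad\text{for some }e\in\ZZ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:inv}\,{\rm(iii)}]
If $\sigma$ fixes no vertex, it preserves no simple ideal of $\lie g$. We may then assume that $\lie g=\lie s\times\lie s$ with $\lie s$ simple. This leaves three cases.

$1^\circ$. {\it $\sigma$ fixes a vertex $i$.} It then fixes $i^*$ as well. By (M1) and \eqref{eq:cb}, $\Delta_i$ is a polynomial in those root vectors of $\hat\ii$ whose positions carry the letter $i$. These are among the $\hat X_p$. So $\Delta_i\Delta_{i^*}\in R$.

$2^\circ$. {\it $\lie s$ is of type $A$, $D$ or $E_6$.} Call a vertex $i$ of a simply laced diagram {\it good} if, for every $w$, the element $\Delta_{w,i}^{\otimes2}$ lies in the algebra generated by the tensor squares of the root vectors of $w$. This algebra does not depend on the reduced word.

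Suppose that $\varpi_i$ is minuscule and that $\alpha_i$ has coefficient $\kappa\le2$ in $\varpi_i+\varpi_{i^*}$. To test goodness, we may take $w$ minimal modulo the stabilizer of $\varpi_i$. Then $i$ occurs at most $\kappa$ times in a reduced word for $w$. If it occurs at most once, $\Delta_{w,i}$ is a scalar or a root vector. So $i$ is good if $\kappa=1$.

If $i$ occurs at positions $a<b$, then $Y_aY_b$, $Y_bY_a$ and $c_b$ are pairwise non-proportional vectors in a plane containing $\Delta_{w,i}$. Their tensor squares span the symmetric square of that plane. By (M2), $i$ is therefore good provided its neighbours are good in the diagram with $i$ removed.

In Bourbaki's numbering, this proves goodness successively for
$$(A_n,1),\quad (A_3,2),\quad (A_4,2),\quad (D_n,1),\quad (D_5,5),\quad (E_6,1)$$
and their images under diagram automorphisms. For $D_n$ we use induction on $n$, starting from $(A_3,2)$. Hence $(\Delta_i\Delta_{i^*})^{\otimes2}\in R$ for a suitable vertex $i$ of $\lie s$.

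$3^\circ$. {\it $\lie s$ is of type $E_7$ or $E_8$.} By part (ii) and Theorem \ref{th:field}, there are nonzero $u,u'\in R$ with $uB^H\subset R$ and $B^Hu'\subset R$. So $R$ contains the nonzero ideal $B^Hu'uB^H$ of $B^H$. Let $Z$ be the centre of $B$. Since $R$ and $Z$ are graded, it suffices to show that every nonzero ideal of $B^H$ meets $Z^S=\kk[\Delta_i\Delta_{\sigma(i)}]=Z^H$ nontrivially.

We use that the fixed ring of a finite group of outer automorphisms of a simple ring of characteristic zero is simple \cite[Corollary 2.6]{Mo}. To check that an automorphism is outer we use lexicographic leading terms in the PBW basis, which multiply as in an algebra of $q$-commuting variables.

Here $\hat w_\circ=-1$, so $\tilde B=B\Frac Z$ is simple by (M3) and (M4). Let $F\subset S$ be the finite subgroup acting trivially on $Z$. It acts by outer automorphisms: a relation $bE_i=\zeta E_ib$, with $b\ne0$ and $\zeta$ a root of unity, forces $\zeta=1$ by comparison of leading coefficients. So $\tilde B^F=B^S\Frac Z$ is simple.

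If $J$ is a nonzero ideal of $B^S$, it follows that $JZ\cap Z$ contains an $S$-eigenvector $z\ne0$. Then $z\sigma(z)\in(JZ)^S=J$. Thus $B^S\Frac(Z^S)$ is simple. The automorphism $\sigma$ is outer on this ring. Indeed, $bf=\sigma(f)b$ forces $f$ and $\sigma(f)$ to have the same leading monomial, and $B^S$ contains PBW monomials not fixed by $\sigma$. Hence $B^H\Frac(Z^S)$ is simple, as required.
\end{proof}

\section{Uberalgebras and proof of Theorems \ref{th:cover} and \ref{th:main}}\label{sect:cover}

\subsection{Proof of Theorem \ref{th:cover}}
We construct $U'$ as a fibre product of two algebras. The first maps onto $R$, and the second supplies the missing ordered monomials.

Let $\mathcal F$ be the free algebra on the letters $1,\dots,a$, and let $J$ be the kernel of the map $\mathcal F\to R$, $i\mapsto x_i$. Choose a set $\mathcal N$ of weakly increasing words which maps to a basis of $R$. A {\it descent} in a word is a pair of adjacent letters $ij$ with $i>j$. The words with a descent span an ideal $\lie d$.

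Let $\ell$ run over the words whose only descent is their last pair of letters, and $\ell'$ over the words whose only descent is their first pair. Then $\lie d=\bigoplus\ell\mathcal F=\bigoplus\mathcal F\ell'$, and so
$$\lie d^2=\bigoplus_{\ell,\ell'}\ell\mathcal F\ell',\qquad \lie dJ\lie d=\bigoplus_{\ell,\ell'}\ell J\ell'.$$
Thus $\lie d/\lie dJ\lie d$ has a basis $\mathcal W$ consisting of the words in $\lie d\setminus\lie d^2$ and the words $\ell n\ell'$ with $n\in\mathcal N$. Every $w\in\mathcal W$ has between one and four descents. Moreover, $iw\in\mathcal W$ if $i$ is at most the first letter of $w$, and $wi\in\mathcal W$ if $i$ is at least its last letter.

For the second algebra, take symbols $i_p$ with $1\le i\le a$ and {\it level} $1\le p\le5$. Order them first by level and then by $i$. Let $\mathcal D$ be generated by these symbols, with one relation for each pair $i_p>j_{p'}$:
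\begin{equation}\label{eq:rules}
i_pj_{p'}=\begin{cases}0&\text{if }i>j,\\ i_1j_{p'}&\text{if }i\le j.\end{cases}
\end{equation}
In the second case $p>p'\ge1$, so rewriting lowers the sum of the levels and terminates. An overlap $i_pj_{p'}k_{p''}$ reduces in both ways to $i_1j_1k_{p''}$ if $i\le j\le k$, and to $0$ otherwise. By the Diamond Lemma \cite{Berg}, $\mathcal D$ is PBW. Forgetting the levels defines a homomorphism $\mathcal D\to\mathcal F/\lie d$.

Cut $w\in\mathcal W$ at its descents into $s$ weakly increasing runs, where $2\le s\le5$. Give these runs the levels $1,2,\dots,s-1,5$. The result is an ordered monomial $w^\sharp\in\mathcal D$. We claim that the span $K$ of the $w^\sharp$ is an ideal.

Let $j$ be the first letter of $w$. Then $i_pw^\sharp$ equals $0$ if $i>j$, and equals $(iw)^\sharp$ otherwise. Now let $j$ be the last letter of $w$. Then $w^\sharp i_p$ equals $0$ if $j>i$, and equals $(wi)^\sharp$ if $j\le i$ and $p=5$. If $j\le i$ and $p<5$, the rules \eqref{eq:rules} lower the whole last run to level $1$, and the descent before that run then makes the product zero. This proves the claim.

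The ideal $K$ maps to zero in $\mathcal F/\lie d$, so we can define
$$U'=(\mathcal F/\lie dJ\lie d)\times_{\mathcal F/\lie d}(\mathcal D/K).$$
There is an exact sequence
$$0\to\lie d/\lie dJ\lie d\to U'\to\mathcal D/K\to0 .$$
Consider the ordered monomials in the $5a$ elements $(i,i_p)\in U'$. The monomial of shape $w^\sharp$ equals $(w,0)$, so these monomials form a basis of the kernel. The others map to a basis of $\mathcal D/K$. Hence $U'$ is PBW. The first projection induces the required surjection onto $R$, and the construction respects gradings. \qed

\subsection{Proof of Theorem \ref{th:main}}
By Theorem \ref{th:inv}, the next proposition applies to $R=\lr A_\iota$ when $\sigma$ is an involution. By Theorem \ref{th:field} and Corollary \ref{cor:BH}, it applies to $R=B^H$ for every $\sigma$, with $c=\prod_{g\in\Gamma}g(D_{\hat w_\circ})$. So it implies Theorem \ref{th:main}.

\begin{proposition}
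Let $R$ be a graded algebra with $\lr A_\iota\subset R\subset\Frac(\iota(A))\cap B$. Suppose that $R$ is sub-PBW on finitely many homogeneous elements of positive degree, and has a nonzero homogeneous central element $c$ of positive degree. Then $\iota$ has a tame lifting with $\hat\iota(U)=R$.
\end{proposition}
\begin{proof}
Let $\pi:U'\to R$ be given by Theorem \ref{th:cover}, with generators $g_1<\dots<g_M$. Choose homogeneous $\xi_p\in U'$ with $\pi(\xi_p)=\hat X_p$. In
$$U=A\otimes U'\otimes\kk[y_1,\dots,y_M]$$
take, in this order, the three families of elements
$$X_p+\xi_p,\qquad g_j+y_j^3+y_j^7,\qquad y_j .$$
By triangularity with respect to degree in $A$, the ordered monomials in the $X_p+\xi_p$ and the $g_j$ form a $\kk[y]$-basis of $U$. Shifting the $g_j$ by elements of $\kk[y]$ changes this basis unitriangularly. So $U$ is PBW on the three families.

Let $\mu$ be the identity on $A$ and send all $g_j$ and $y_j$ to zero. The augmentation of $A$, together with $\pi$, defines a surjection $U\to R[y]$. It sends the generators to $\hat X_p$, $z_j:=\pi(g_j)+y_j^3+y_j^7$ and $y_j$. Let $W\subset R[y]$ be the span of all products of at most two of these elements.

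We first show that the ordered monomials lying in $W$ are independent. As a polynomial in $y_j$, each element of $W$ is a combination of $1,y_j,y_j^2,f,y_jf,f^2$, where $f=y_j^3+y_j^7$. These vanish at zero to the distinct orders $0,1,2,3,4,6$. So no nonzero element of $W$ is divisible by $y_j^7$, and an ordered monomial $\hat X^{\mathbf a}z^{\mathbf b}y^{\mathbf e}$ in $W$ has all $e_j\le6$. Its term of top degree in $y$ is $\hat X^{\mathbf a}y^{7\mathbf b+\mathbf e}$. These terms are independent because $\iota$ is injective.

It remains to specialize the $y_j$. Choose $f_1,\dots,f_M\in\kk[[c]]$ algebraically independent over $\kk(c)$ and with all coefficients nonzero. The graded domain $R$ is free over $\kk[c]$, so $y_j\mapsto f_j$ embeds $R[y]$ in the degree completion of $R$. Let $\theta_n:R[y]\to R$ send $y_j$ to the truncation of $f_j$ after the term in $c^n$. For each finite-dimensional $W'\subset R[y]$ there is then an integer $n(W')$ with the following property: if $n\ge n(W')$ and $0\ne w\in W'$, then $\theta_n(w)$ has a nonzero component of degree at most $n(W')$.

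Suppose that $n$ is large and $\theta_n(\hat X^{\mathbf a}z^{\mathbf b}y^{\mathbf e})\in\theta_n(W)$. This element is nonzero. Comparing lowest degrees gives $\deg\hat X^{\mathbf a}\le n(W)$, and comparing highest degrees gives $\sum_j(7b_j+e_j)\le14$. So the monomial belongs to a finite set which does not depend on $n$. Let $W'$ be spanned by this set and $W$, and take $n\ge n(W')$. Then $\theta_n$ is injective on $W'$. Hence all such monomials already lie in $W$, and their images are independent.

Let $\hat\iota$ be the composite $U\to R[y]\to R$, and let $Z_0$ consist of the $\theta_n(z_j)$ and $\theta_n(y_j)$. Since $F_{d_0}R\subset F_2R=\theta_n(W)$, this is a tame lifting.
\end{proof}

\section{Strict liftings and proof of Theorem \ref{th:strict}}\label{sect:strict}

We show that $d(U)$ is unbounded, while $\hat\iota$ has a kernel in bounded height.

\subsection{Long commutation relations}
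In $U_v^+(\lie{sl}_n)$, identify the component of degree $\alpha_j+\dots+\alpha_l$ with $(\kk\mathsf a\oplus\kk\mathsf b)^{\otimes(l-j)}$. A monomial in $E_j,\dots,E_l$ has $\mathsf a$ in the place of the edge $(i,i+1)$ if $E_i$ precedes $E_{i+1}$, and $\mathsf b$ otherwise. For $f,f'$ on consecutive intervals,
$$ff'=f\otimes\mathsf a\otimes f',\qquad f'f=f\otimes\mathsf b\otimes f'.$$
With $\mathsf y=\mathsf b-v^{-1}\mathsf a$, we have $Y_{jl}:=T_j\cdots T_{l-1}(E_l)=\mathsf y^{\otimes(l-j)}$.

\begin{lemma}\label{lem:long}
For the reduced word $\mathbf j_n=(1;\,2;\,3,2;\,\dots;\,n-1,\dots,2;\,1)$, the product of the last and first root vectors involves an ordered monomial of length $n-2$.
\end{lemma}
\begin{proof}
Between the two letters $1$ stands a standard reduced word for the longest element on the vertices $2,\dots,n-1$. Its block $(l,\dots,2)$ has the root vectors $Y_{2l},\dots,Y_{ll}$. Applying $T_1$, we find that the root vectors of $\mathbf j_n$ are $E_1$, then $Y_{1l},Y_{3l},\dots,Y_{ll}$ for $l=2,\dots,n-1$, and finally
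$$Y'=T_1T_{n-1}\cdots T_2(E_1)=T_{n-1}\cdots T_3(E_2)=(\mathsf a-v^{-1}\mathsf b)^{\otimes(n-3)}.$$
Therefore
$$Y'E_1=v^{-1}E_1Y'+\mathsf y\otimes\big((1-v^{-2})\mathsf a-v^{-1}\mathsf y\big)^{\otimes(n-3)}.$$
Expanding the last term gives distinct ordered monomials $Y_{1,l_1}Y_{l_1+1,l_2}\cdots$. Among them, $Y_{12}E_3\cdots E_{n-1}$ has coefficient $(1-v^{-2})^{n-3}\ne0$.
\end{proof}

Suppose that, after commutation moves, $\ii$ contains a copy of $\mathbf j_n$ as a block of consecutive letters. Commutation moves only interchange commuting root vectors, and the braid action carries the relation of Lemma \ref{lem:long} to a relation among the $X_p$. Since $\mu$ sends each ordered monomial to zero or to an ordered monomial of the same length, every lifting of $\iota_\ii$ satisfies
\begin{equation}\label{eq:long}
d(U)\ge n-2 .
\end{equation}

\subsection{The folding $(\lie{sl}_4^{\times k},\lie{sl}_4)$}

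\begin{lemma}\label{lem:relation}
For $k\ge2$ there is a homogeneous noncommutative polynomial $f$ with $f(\hat E_1,\hat E_2,\hat E_3)=0$ in $B$ and $f(E_1,E_2,E_3)\ne0$ in $A$.
\end{lemma}
\begin{proof}
Use the word $(3,2,3,1,2,3)$ and \S\ref{subs:feigin} to embed $B$ and $A$ in quantum tori $\mathcal T$ and $\mathcal T'$. Write their generators as $t_{p,i}$, where $i=1,\dots,k$ now labels the factor, and $\tau_p$. If the lemma fails, the pairs $(\hat E_r,E_r)$ generate a subalgebra $\mathcal G\subset\mathcal T\times\mathcal T'$ with $\mathcal G\cap(0\times\mathcal T')=0$.

This property survives adjoining the inverse of a pair $s\in\mathcal G$ of monomials. Indeed, $\Ad s$ is diagonalizable, so on any given element its inverse agrees with a polynomial in $\Ad s$. It follows that $\bigcup_N\mathcal Gs^{-N}$ is a subalgebra.

Adjoin the inverse of $(\hat E_1,E_1)=(\hat t_4,\tau_4)$. Its eigencomponents on $(\hat E_2,E_2)$ are $(\hat t_2,\tau_2)$, $(\hat t_5,\tau_5)$, and $(e_{2,\mathbf a},0)$ for the remaining $\mathbf a$. Adjoin the inverses of the first two. They act on $e_{3,\mathbf a}$ by $q^{k-2a_1}$ and $q^{2a_6-k}$. So they split $(\hat E_3,E_3)$ into $(\hat t_p,\tau_p)$ for $p=1,3,6$, and $(e_{3,\mathbf a},0)$ for the remaining $\mathbf a$. Adjoin the inverse of $(\hat t_3,\tau_3)$ too.

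Put $y_i=t_{1,i}t_{3,i}^{-1}$ and $z_i=t_{2,i}t_{5,i}^{-1}$, so that $z_iy_i=q^{-2}y_iz_i$. The components above give the elementary symmetric functions of the $y_i$ and of the $z_i^{\pm1}$. By Newton's identities, the enlarged algebra contains
$$\Big(\sum_iy_i^k,\ (-1)^{k-1}k\,\tau_1\tau_3^{-1}\Big),\qquad\Big(\sum_iz_i,\ 0\Big),\qquad\Big(\sum_iz_i^{-1},\ 0\Big).$$
But
$$\Big[\Big[\sum y_i^k,\sum z_i\Big],\sum z_i^{-1}\Big]=(1-q^{-2k})(1-q^{2k})\sum y_i^k .$$
So it also contains $(\sum y_i^k,0)$, and hence $(0,\tau_1\tau_3^{-1})$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:strict}}
In a strict lifting, every element of height $h$ lies in $U_{\le h}$. So $\hat\iota$ is injective in all heights up to $d(U)$.

(i) Let $h$ be the degree of the polynomial $f$ of Lemma \ref{lem:relation}. Evaluate $f$ at the generators $\hat E_1,\hat E_2,\hat E_3$ of $U$. The result is killed by $\hat\iota$ but not by $\mu$, so every strict lifting has $d(U)<h$. By \eqref{eq:long}, there is no strict lifting when $\ii$ contains $\mathbf j_{h+2}$ in the above sense. Angel, Gorin and Holroyd \cite{AGH} proved that a uniformly random reduced word for the longest element of the symmetric group on $n$ letters contains any fixed reduced word, up to a shift of indices and commutation moves, with probability tending to $1$. This proves (i).

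(ii) Each of the three diagrams contains two copies of $A_{n-1}$ interchanged by $\sigma$. Let $\ii$ begin with $\mathbf j_n$ on this subdiagram. Suppose that there is a strict lifting, and put $R=\hat\iota(U)$. Then $d(U)\ge30$ by \eqref{eq:long}, so $U_\gamma\cong R_\gamma$ in heights up to $30$.

Consider degrees $\gamma$ supported on the first three vertices. Since $R\subset B^H$, we have $R_\gamma\subset S^2\big(U_q^+(\lie{sl}_4)_\gamma\big)$. On the other hand, $R$ contains every $Y_{jl}^{\otimes2}$, because $\lr A_\iota$ is independent of $\ii$.

The tensor squares of $\mathsf a,\mathsf b,\mathsf y$ are linearly independent. It follows that $R$ has dimension $1$ in the degrees $\alpha_i$ and $\alpha_1+\alpha_3$, and dimension $3$ in the degrees $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$. In degree $\theta=\alpha_1+\alpha_2+\alpha_3$ it contains the nine independent elements $(\mathsf u\otimes\mathsf u')^{\otimes2}$ with $\mathsf u,\mathsf u'\in\{\mathsf a,\mathsf b,\mathsf y\}$.

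Consequently $U$ has one generator in each degree $\alpha_i$, none in degree $\alpha_1+\alpha_3$, two in each of the degrees $\alpha_1+\alpha_2$ and $\alpha_2+\alpha_3$, and at least $9-5=4$ in degree $\theta$. Choose eight of these generators of height greater than one. Every monomial of length at most $10$ in them extends, by generators of height one, to an ordered monomial of degree $10\theta$. This degree has height $30$, and $\dim U_q^+(\lie{sl}_4)_{10\theta}=\binom{13}3=286$. We obtain
$$43758=\binom{18}{8}\le\dim U_{10\theta}=\dim R_{10\theta}\le\binom{287}{2}=41041,$$
a contradiction. \qed

\medskip
We end with the part of the conjecture that remains open.

\begin{problem}
For which $(\lie g,\sigma)$ does some $\iota_\ii$ have a lifting whose uberalgebra is a flat deformation of a polynomial ring?
\end{problem}

\end{document}
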